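# Casimir forces in strongly anisotropic lattice systems: short-range interactions and walls of arbitrary orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic slabs of lattice systems whose dispersion is quartic, or flatter, along some axes. The exact Casimir energies known for such systems concern ideal and mean-field models with walls perpendicular to a principal axis. We obtain the critical scaling function of the imperfect Bose gas for every wall orientation. We prove that the same function governs classical fields in which the mean-field repulsion is accompanied by a uniformly convex short-range anharmonicity of arbitrary strength. We also treat a low-temperature $O(2)$ rotor model with purely short-range couplings, including its vortex loops. In three dimensions with one quartic axis, the low-temperature force in all these systems is repulsive at large distances, unless that axis lies exactly in the plane of the walls. Its amplitude is given in closed form in terms of bulk stiffnesses.

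## I. Introduction

Fluctuation-induced forces are usually attractive under periodic boundary conditions. Burgsmüller, Diehl and Shpot [1] studied Lifshitz points near the upper critical dimension and for $N\to\infty$, and found that strong anisotropy changes the decay exponent and can reverse the sign. Łebek and Jakubczyk [2] then computed the entire scaling function of the imperfect Bose gas with a dispersion quartic in some directions. Later work established an alternation of the sign with dimension [3], a closed amplitude for the ideal gas [4], and the crossover between quartic and quadratic dispersions [5].

These exact calculations reduce to sums over independent modes, and they take the walls perpendicular to a principal axis. Whether the repulsion survives beyond mean-field interactions, in particular at finite $N$, is left open in Refs. [2–4].

In this paper we lift both restrictions. First, we extend the scaling function of Ref. [2] to all orientations and to a class of non-Gaussian models. In the three-dimensional uniaxial case, the attractive orientation turns out to be exceptional: any fixed tilt makes the force repulsive at large distances. Second, we prove repulsion at low temperature in a three-dimensional model with $O(2)$ symmetry and no mean-field term.

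Several of our tools come from the theory of gradient fields. These are homogenization [8], coupling of Langevin dynamics [9], and Neumann series in $\ell^p$ [10]; see also Refs. [11,12]. Our treatment of vortices adapts the sine-Gordon and cluster expansions of Refs. [13–15]. A rigorous universality theorem for a finite-size correction was obtained, by other means, for planar Ising models [16]. Knowing the Gaussian scaling limit of the field does not suffice here, because the Casimir energy is a small difference between two nonuniversal free energies. Equation (13) below controls this difference.

The paper is organized as follows. Section II states the results. Section III analyzes a general anharmonic model, and Sec. IV reduces the rotors to it. Section V derives the Casimir energy, and Sec. VI discusses what remains open.

## II. Statement of the problem and key results

We set the lattice constant to one and fix $d\ge2$, even integers $\alpha_i\ge2$, and couplings $t_i>0$. With $\nabla_i$ the forward difference, put

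$$
\partial_i=\sqrt{t_i}\,\nabla_i^{\alpha_i/2},\quad q_i(k)=\sqrt{t_i}\,(e^{ik_i}-1)^{\alpha_i/2},\quad \epsilon=\sum_i|q_i|^2,\quad \frac1\psi=\sum_i\frac1{\alpha_i}. \tag{1}
$$

Assign $k_i$ the weight $1/\alpha_i$. A *regular dispersion* is a smooth, even, periodic function $E(k)$, positive for $k\ne0$, whose Taylor series starts with a polynomial $\bar\epsilon(k)$ of weight one that is also positive for $k\neq0$. An example is $q^*Aq$ for a real positive definite matrix $A$.

We consider three systems, each with a number $N_f$ of real soft fields.

**(a) Bose gas** ($N_f=2$). Here $\beta H_0=\sum_kE(k)\hat n_k$ with $E$ regular, and $\mathcal N$ is the particle number.

**(b) Anharmonic field.** Here $\varphi(x)\in\mathbb R^{N_f}$, $\beta H_0=\sum_xW(\partial\varphi(x))$, and $\mathcal N=\frac12\sum_x|\varphi(x)|^2$. The potential $W\in C^3$ is $O(N_f)$ invariant, has bounded third derivatives, and obeys $0<c_1\le W''\le c_2$. The ratio $c_2/c_1$ is arbitrary.

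In both cases $f(h)$ denotes the reduced free energy per site of $\beta H_0+h\mathcal N$, with the mode $k=0$ omitted. We write $f^K$ for that of the imperfect system on a lattice $\Lambda$,

$$
\beta H=\beta H_0-\mu\mathcal N+\frac{g}{2|\Lambda|}\mathcal N^2,\qquad g>0. \tag{2}
$$

**(c) Rotors** ($N_f=1$, $d\ge3$). Here $f=-|\Lambda|^{-1}\log Z$ with

$$
Z=\int_{[0,2\pi)^\Lambda}d\vartheta\sum_{n_i(x)\in\mathbb Z}e^{-\|\mathsf v\|^2/2},\qquad \mathsf v_i=\sqrt{\beta t_i}\,\big(\nabla_i^{\alpha_i/2}\vartheta+2\pi n_i\big). \tag{3}
$$

For $\alpha_i=4$ a symmetry forbids the $k_i^2$ term. It is the dipole symmetry of bosons in a strongly tilted optical lattice [6]. Villain weights of this type appear in Ref. [7].

For (b) and (c), $\bar\epsilon$ is the leading part of $q^*Aq$, where $A$ is the bulk stiffness matrix, whose existence we prove. In (b), $A\otimes1$ is the bulk limit of the Hessian of $f(0)$ under a constant shift of $\partial\varphi$. In (c), it is read off from the current response:

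$$
1-\langle\hat{\mathsf v}(k)\hat{\mathsf v}(k)^*\rangle=A-\frac{Aqq^*A}{q^*Aq}+o(1). \tag{4}
$$

Here the limit of large cubes precedes $k\to0$.

A slab is obtained by identifying $x$ with $x+R$, for any $R\in\mathbb Z^d\setminus\{0\}$. Its thickness is $D=|R|$ and its normal is $e=R/D$. The lateral periods are $L$ times a fixed integer basis of $R^\perp$. We write $f_R$ for any limit point of $f$ as $L\to\infty$, and $f_b$ for the bulk value. The Casimir energy per area is $\beta\omega_s=D(f_R-f_b)$, and likewise for $f^K$.

Put $\rho(x)=\max_i|x_i|^{\alpha_i}$, $\rho=\rho(R)$ and $\hat R_i=R_i\rho^{-1/\alpha_i}$. Define

$$
\bar p_\tau(x)=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}e^{ikx-\tau\bar\epsilon(k)},\qquad
\Theta(R,h)=\sum_{j\ge1}\int_0^\infty\frac{d\tau}{\tau}e^{-\tau h}\,\bar p_\tau(jR).
$$

By scaling, $\Theta(R,h)=\rho^{-1/\psi}\Theta(\hat R,h\rho)$.

**Result 1.** There is $\kappa>0$ such that, uniformly in the orientation,

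$$
f_R-f_b=-N_f\,\Theta(R,h)+O(\rho^{-1/\psi-\kappa}). \tag{5}
$$

For (a) and (b) this holds uniformly in $0\le h\le1$. For (c) it holds with $h=0$ at every sufficiently large $\beta$, and $A=1+O(e^{-c\beta})$.

**Result 2.** Consider Eq. (2) for (a) or (b), with $1<1/\psi<2$. Set

$$
\mu_c=gf_b'(0^+),\qquad X=\frac{\mu-\mu_c}{g}\,\rho^{1/\psi-1},\qquad c_\psi=\tfrac12N_f\,\Gamma(-1/\psi)\,\bar p_1(0)>0.
$$

Uniformly in the orientation and for $X$ bounded below,

$$
f^K_R-f^K_b=-\rho^{-1/\psi}\,[\Delta(X,\hat R)+o(1)], \tag{6}
$$

$$
\Delta=\min_{y\ge0}\big[Xy+c_\psi y^{1/\psi}+N_f\Theta(\hat R,y)\big]-\min_{y\ge0}\big[Xy+c_\psi y^{1/\psi}\big]. \tag{7}
$$

For $1/\psi>2$ one has $f^K_R-f^K_b=-N_f\Theta(R,h_b)+o(\rho^{-1/\psi})$, whenever the bulk maximizer $h_b$ in Eq. (29) is at most $1/2$.

**Result 3.** Let $d=3$ and $\alpha=(2,2,4)$. Then $\bar\epsilon$ is the sum of $\bar tk_3^4$ and a quadratic form in $(k_1,k_2)$, whose determinant we call $\bar t_0^{\,2}$. For (c) at large $\beta$, and for Eq. (2) at fixed $\mu>\mu_c$, every limiting orientation with $e_3\ne0$ gives

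$$
\beta\omega_s=N_f\,\frac{12\,\zeta(5)}{\pi}\,\frac{\bar t}{\bar t_0}\,\frac{1+o(1)}{|e_3|^5D^4}. \tag{8}
$$

For Eq. (2) and these orientations, the force is repulsive throughout $\mu\ge\mu_c$.

By the force we mean minus the derivative of the asymptotic energy. Our bounds control a change of $D$ by any fixed factor, but not the addition of a single layer.

## III. Model and its bulk solution

Systems (b) and (c) will both be cast in the following form. Let $\Lambda=\mathbb Z^d/\mathcal L$ be any finite torus, and put $\rho_\Lambda=\min_{0\ne x\in\mathcal L}\rho(x)$. We regard fields on $\Lambda$ as periodic fields on $\mathbb Z^d$, and write $\int_\Lambda$ for the average over wave vectors.

Let $Q(k)$ be the matrix symbol of a real convolution operator with $QQ^*\le\epsilon$. Its entries are linear combinations of the $q_i$ with analytic periodic coefficients. For $0\le h\le1$ and $1\le r\le\infty$, define

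$$
C=\frac{QQ^*}{\epsilon+h},\qquad C_r=C\,\big(1-e^{-r(\epsilon+h)}\big),\qquad C(0)=0. \tag{9}
$$

The interaction acts on a vector-valued field $\eta$:

$$
V(\eta)=\sum_x\sum_{j\ge0}v_j(\eta(x+\cdot)),\qquad \sup_\eta\|V''(\eta)\|_{\ell^2(\mathbb Z^d)\to\ell^2(\mathbb Z^d)}\le\theta<1. \tag{10}
$$

Here $v_j\in C^3$ depends only on the sites in $[-j,j]^d$. Its second and third derivatives are bounded by $ce^{-j}$, as are its value and gradient at zero. In this section, constants $c$ and exponents $\kappa$ are positive, may change between lines, and do not depend on $\Lambda,r,h$.

Let $G$ be a convex combination of the covariances (9), and let $\xi$ be a centered Gaussian field with covariance $G$. Define

$$
U_G(u)=-\log\mathbb E\,e^{-V(u+\xi)},\qquad H_G=U_G''(0),\qquad F_\Lambda(G)=U_G(0)/|\Lambda|. \tag{11}
$$

We will show that $a=\lim_{\rho_\Lambda\to\infty}H_C(k=0)$ exists, that $\|a\|\le\theta$ and $\|a(h)-a(0)\|\le ch^\kappa$, and that

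$$
H_C(k)=a\,(1+C(k)a)^{-1}+O\big((\epsilon(k)+1/\rho_\Lambda)^\kappa\big), \tag{12}
$$

$$
F_\Lambda(C)=\text{const}+\frac12\int_\Lambda\log\det(1+Ca)+O(\rho_\Lambda^{-1/\psi-\kappa}). \tag{13}
$$

The constant term does not depend on $\Lambda$.

We use two facts from Ref. [18]. Marginals of log-concave functions are log-concave (Prékopa's theorem). If an energy has Hessian at least $J>0$, its Gibbs measure obeys $\operatorname{Var}F\le\langle\nabla F\cdot J^{-1}\nabla F\rangle$ (the Brascamp–Lieb inequality).

### A. Bounds on the covariances

An operator with exponentially decaying kernel that commutes with the periods has no larger $\ell^\sigma$ norm on $\Lambda$ than on $\mathbb Z^d$. To see this, cut off a periodic field outside a large box. It therefore suffices to work on $\mathbb Z^d$ with finite $r$, and to let $r\to\infty$ on $\Lambda$ afterwards.

The $j$th derivative of $(1-e^{-rz})/z$ is bounded by $j!\,z^{-1-j}$ for $z>0$. Also, $k_i\,\partial/\partial k_i$ preserves the bounds $q_l=O(\sqrt\epsilon)$. Hence each $k^\nu\partial_k^\nu C_r$ is bounded uniformly in $r,h$. By the Marcinkiewicz multiplier theorem and transference [17], such symbols are uniformly bounded on $\ell^4$ and $\ell^{4/3}$. So is $V''$, by the Schur test.

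Interpolating with the $\ell^2$ bounds, we fix $p=2+\gamma\in(2,3]$, with dual exponent $p'$, such that

$$
\|G\|_{\sigma\to\sigma}\,\sup_\eta\|V''(\eta)\|_{\sigma\to\sigma}\le\tfrac12(1+\theta)<1\qquad(p'\le\sigma\le p). \tag{14}
$$

Next write $C_r=S_rS_r^*$, where $S_r=Q\,[(1-e^{-r(\epsilon+h)})/(\epsilon+h)]^{1/2}$. For $|b_i|\le\delta_0r^{-1/\alpha_i}$ and small $\delta_0$, Young's inequality gives

$$
|\epsilon(k+ib)-\epsilon(k)|\le\tfrac14(\epsilon(k)+1/r),\qquad\|Q(k+ib)\|^2\le c(\epsilon(k)+1/r).
$$

Consider the convex region of those $z$ for which $|z-x|\le(x+1)/4$ with some $x\ge0$. There $(1-e^{-z})/z$ has no zeros and is $O(1/(1+x))$. Thus $S_r$ and $C_r$ are holomorphic and uniformly bounded in the above strip.

Shifting contours bounds the kernel of $S_r$ by $c\exp(-\delta_0\sum_i|x_i|r^{-1/\alpha_i})$. The kernel of $e^{-r\epsilon}$ obeys the same bound with an extra factor $r^{-1/\psi}$. Poisson summation then gives

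$$
\int_\Lambda e^{-r\epsilon}\le cr^{-1/\psi}\qquad(r\le\rho_\Lambda). \tag{15}
$$

For $|b_i|\le\delta r^{-1/\alpha_i}$ with $\delta\ll\delta_0$, Cauchy's estimate gives $\|C_r(k+ib)\|\le1+c\delta$. The Schur test gives $\|e^{bx}V''e^{-bx}\|\le\theta+c\delta$. Averaging over the signs of the $b_i$ and using duality, we obtain the same bounds in the norm

$$
\|\eta\|_w^2=\sum_x|\eta(x)|^2\prod_i\operatorname{sech}(2\delta r^{-1/\alpha_i}x_i).
$$

We fix $\delta$ so small that the product of the two bounds is less than one.

### B. Regularity of the effective potential

Write $G=SS^*$, and let $z_s$ be the stationary Langevin process for the convex energy $\|z\|^2/2+V(u+Sz)$. Then $\eta_s=u+Sz_s$ satisfies

$$
\eta=u+\xi-KV'(\eta),\qquad(K\eta)_s=\int_0^\infty ds'\,e^{-s'}G\,\eta_{s-s'}. \tag{16}
$$

Here $\xi_s$ is $S$ applied to independent stationary Ornstein–Uhlenbeck processes. The solution is unique by contraction in mean square, and $U_G'(u)=\mathbb EV'(\eta_0)$.

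Change $u$ by $u_1$ while keeping the noise. The change $Y$ of $\eta$ solves $Y=u_1-K\mathcal D$, where $\mathcal D=V'(\eta+Y)-V'(\eta)$. By Eq. (14) this is a contraction in $\sup_s\|\cdot\|_p$ for each noise realization. Hence $\|Y_s\|_p+\|\mathcal D_s\|_p\le c\|u_1\|_p$.

Each $v_j''$ is bounded and Lipschitz, and therefore $\gamma$-Hölder. Hölder's inequality with exponents $p/\gamma,p,p$ gives

$$
\|V''(\eta)-V''(\eta')\|_{p\to p'}\le c\|\eta-\eta'\|_p^\gamma.
$$

With $M_s=V''(\eta_s)$, we thus have $\mathcal D=MY+\mathcal R$ and $\|\mathcal R_s\|_{p'}\le c\|u_1\|_p^{p-1}$. Solving for $\mathcal D$ gives $\mathcal D=(1+MK)^{-1}(Mu_1+\mathcal R)$, and the inverse is bounded by Eq. (14). It follows that

$$
U_G''(u)u_1=\mathbb E\big[(1+MK)^{-1}Mu_1\big]_0,\qquad\|U_G''(u)\|_{2\to2}\le\frac\theta{1-\theta}, \tag{17}
$$

$$
\big|U_G(u)-U_G(0)-\langle U_G'(0),u\rangle-\tfrac12\langle u,H_Gu\rangle\big|\le c\|u\|_p^p. \tag{18}
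$$

We have also shown that $\|U_G'(u)-U_G'(0)\|_p\le c\|u\|_p$. By translation invariance, $U_G'(u)$ is a constant field whenever $u$ is.

### C. Locality at finite cutoff

Put $\bar\alpha=\max_i\alpha_i$. For two tori with $\rho_\Lambda,\rho_{\Lambda'}\ge\rho\ge r$ and a constant field $|u|\le1$, we claim that

$$
\left|\frac{U^\Lambda_{C_r}(u)}{|\Lambda|}-\frac{U^{\Lambda'}_{C_r}(u)}{|\Lambda'|}\right|\le c\,r^{c}\,e^{-c(\rho/r)^{1/\bar\alpha}}. \tag{19}
$$

Each term equals $\int_0^1dt\sum_j\mathbb Ev_j(\eta_0)$, where $\eta$ solves Eq. (16) with $tV$ in place of $V$. Viewed on $\mathbb Z^d$, the two equations differ only through their noises.

The box $|x_i|<\rho^{1/\alpha_i}/2$ embeds in both tori, so we choose identical Ornstein–Uhlenbeck processes there. The decay of $S_r$ and of the weight bounds $\mathbb E\|\xi_s-\xi_s'\|_w^2$ by the right side of Eq. (19). Contraction in the weighted norm gives the same bound for $\eta-\eta'$, as well as $\mathbb E\|\eta_s\|_w^2\le cr^c$. Finally, for small $\delta$,

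$$
\sum_j|v_j(\eta)-v_j(\eta')|\le c\,(1+\|\eta\|_w+\|\eta'\|_w)\,\|\eta-\eta'\|_w.
$$

This proves Eq. (19).

The Neumann series in Eq. (17) also converges in the weighted norm. Applying it to $e^{ikx}-1$ times a constant vector and evaluating at $x=0$, we find

$$
\|H_{C_r}(k)-H_{C_r}(0)\|\le c\|e^{ikx}-1\|_w\le c\,r^d|k|. \tag{20}
$$

### D. Renormalized stiffness

Take $G=C_r+t(C-C_r)$, with $0\le t\le1$ and $r\le\rho_\Lambda$. For $1\le r'\le\sqrt r$, set $B=G-C_{r'}$, $H'=H_{C_{r'}}$ and $\lambda=r'^{-1/(2\psi)}$. Then $0\le B\le e^{-r'\epsilon}$, and

$$
U_G(u)=-\log\mathbb E\,e^{-U_{C_{r'}}(u+B^{1/2}z)}
$$

with $z$ a standard Gaussian field. Let $\tilde U$ be the same expression with $U_{C_{r'}}$ replaced by its quadratic Taylor polynomial. Its Hessian is $\tilde H=H'(1+BH')^{-1}$.

Since $G\le1$, Prékopa's theorem shows that both tilted measures for $z$ have energy Hessian at least $1-\theta$. In particular, $\tilde H$ is bounded. Let $u$ be a real plane wave of amplitude at most $\lambda$. The field $B^{1/2}z$ then has two properties:

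- Its mean is $-BU_G'(u)$ in the first measure and $-B\tilde Hu$ in the second, by Gaussian integration by parts. As $B$ annihilates constants, both have $\ell^p$ norm at most $c\lambda|\Lambda|^{1/p}$.
- Its fourth central moment at a site is at most $c\lambda^4$. This follows from Eq. (15) and the Brascamp–Lieb inequality, applied to the centered field and to its square.

Jensen's inequality places $U_G(u)-\tilde U(u)$ between the two averages of the Taylor remainder. Equation (18) therefore gives $|U_G(u)-\tilde U(u)|\le c\lambda^p|\Lambda|$. We take the second difference over $u,0,-u$ at amplitude $\lambda$ and apply Eq. (18) to $U_G$. This yields

$$
H_G(k)=H'(k)\,(1+B(k)H'(k))^{-1}+O(\lambda^\gamma). \tag{21}
$$

At $k=0$ this reads $H_C(0)=H'(0)+O(\lambda^\gamma)$. Second differences of Eq. (19) show that $H'(0)$ varies by only $O(\lambda^\gamma)$ among all tori with $\rho_\Lambda\ge r'^2$. Hence $a$ exists, and $H'(0)=a+O(\lambda^\gamma)$.

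The Hessian of $U_C$ is the mean of $V''$ minus a covariance, so $a\le\theta$. For constant $u$ we have $\|u+Sz\|^2\le\|u\|^2+\|z\|^2$. Prékopa's theorem then makes $U_C(u)+\theta\|u\|^2/2$ convex on constants, so $a\ge-\theta$.

Now choose $r'=(\epsilon(k)+1/r)^{-\delta_1}$ with $\delta_1$ small. We use Eq. (20), $|k|\le c\epsilon^{1/\bar\alpha}$ and $\|C_{r'}\|\le r'\epsilon$ in Eq. (21). The result is

$$
H_G(k)=a\,(1+G(k)a)^{-1}+O\big((\epsilon(k)+1/r)^\kappa\big). \tag{22}
$$

If $\epsilon+1/r$ is not small, this bound is trivial. Taking $t=1$ and $r=\rho_\Lambda$ proves Eq. (12).

### E. Finite-size remainder

The function $e^{-U_G}$ solves a heat equation in the covariance, which is Polchinski's equation [19]. At constant $u$ its term quadratic in $U_G'$ vanishes, because $G(0)=0$. For a linear path $G_t$ it reads

$$
\frac d{dt}U_{G_t}(u)=\tfrac12\operatorname{Tr}\big[\dot G_t\,U_{G_t}''(u)\big]. \tag{23}
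$$

Interpolate first between masses $0$ and $h$. By Eq. (17), $U_C(u)/|\Lambda|$ changes by at most $c\int_\Lambda h/(\epsilon+h)$, which is $O(h^\kappa)$ in the bulk limit. Second differences at $|u|=h^{\kappa/3}$, together with Eq. (18), give the stated continuity of $a(h)$.

Next put $\mathcal E_\Lambda(G)=F_\Lambda(G)-\frac12\int_\Lambda\log\det(1+Ga)$, and interpolate from $C_r$ to $C$. The derivative of the logarithm cancels the leading term of Eq. (22). Therefore

$$
|\mathcal E_\Lambda(C)-\mathcal E_\Lambda(C_r)|\le c\int_\Lambda e^{-r\epsilon}(\epsilon+1/r)^\kappa\le c\,r^{-1/\psi-\kappa}. \tag{24}
$$

Between two tori, $\mathcal E_\Lambda(C_r)$ varies by at most the right side of Eq. (19). For the logarithmic term this follows from Poisson summation, since it is holomorphic and bounded in the smaller strip of Sec. III A.

Choose $r=\rho^{1-\delta_2}$ with $(1-\delta_2)(1/\psi+\kappa)>1/\psi$. Then $\mathcal E_\Lambda(C)$ varies by $O(\rho^{-1/\psi-\kappa'})$, with $\kappa'>0$, among all tori with $\rho_\Lambda\ge\rho$. This proves Eq. (13).

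## IV. Vortex loops

### A. Sine-Gordon representation

On antisymmetric tensor fields define $\mathbf d=\sum_idx_i\wedge\partial_i$. Then $\mathbf d^2=0$ and $\mathbf d\mathbf d^*+\mathbf d^*\mathbf d=\epsilon$. Let $\Gamma^l$ consist of the $l$-forms with components $\omega_I\in2\pi(\beta\prod_{i\in I}t_i)^{1/2}\mathbb Z$. After rescaling $\vartheta$, we have $\mathsf v=\mathbf d\vartheta+n$ with $n\in\Gamma^1$.

Let $P$ project one-forms onto the range of $\mathbf d$, and let $P_0$ project them onto constants. Summing over $\mathbf d\Gamma^0$ unfolds the angles, so that $P\mathsf v$ becomes an independent standard Gaussian field. Up to factors $\text{const}^{|\Lambda|}|\Lambda|^{O(1)}$,

$$
Z=\prod_{k\ne0}\epsilon^{-1/2}\sum_{\omega\in\mathbf d\Gamma^1}e^{-\langle\omega,\epsilon^{-1}\omega\rangle/2}\,T(\omega),\qquad
T(\omega)=\sum_{\substack{n\in\Gamma^1/\mathbf d\Gamma^0\\ \mathbf dn=\omega}}e^{-\|P_0n\|^2/2}.
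$$

We first check that $\log T(0)=O(\log|\Lambda|)$. For closed $n$, the values $P_0n$ form a lattice $\mathcal W$ whose components are multiples of $\text{const}/|\Lambda|$. Its Gaussian sum is $O(|\Lambda|^{d/2})$.

The classes with $\mathbf dn=0$ and $P_0n=0$ correspond to periodic polynomials modulo one, of degree below $\alpha_i/2$ in $x_i$, up to constants. A top-order difference of such a polynomial is a constant annihilated by $|\Lambda|$. Induction on the degree bounds the number of these classes by a power of $|\Lambda|$.

Poisson summation over $\mathcal W$ gives $T(\mathbf dn)/T(0)=\mathbb Ee^{i\langle u_0,n\rangle}$. Here $u_0\in2\pi\mathcal W^*$ is a random constant field with weights proportional to $e^{-\|u_0\|^2/2}$. A shifted Gaussian lattice sum never exceeds the centered one, so $\mathbb Ee^{\langle u,u_0\rangle}\le e^{\|u\|^2/2}$. Integrating over a Gaussian $u$ gives

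$$
\mathbb Ee^{\|u_0\|^2/4}\le2^{d/2}. \tag{25}
$$

Given $u_0$, extend the character $\mathbf dn\mapsto e^{i\langle u_0,n\rangle}$ to a character $\chi$ of $\Gamma^2$, uniformly at random among all extensions. Its average vanishes outside $\mathbf d\Gamma^1$.

Put $c_0=1/(2\max\epsilon)$, and let $\Phi$ be an independent Gaussian two-form with covariance $\epsilon^{-1}-c_0$ at $k\ne0$. The sum over $\omega$ becomes

$$
T(0)\,\mathbb E\sum_{\omega\in\Gamma^2,\ \mathbf d\omega=0}e^{-c_0\|\omega\|^2/2}\chi(\omega)e^{i\langle\omega,\Phi\rangle}. \tag{26}
$$

### B. Cluster expansion

Split $\omega$ into connected components, joining sites at sup-distance at most $\bar\alpha/2$. Each component is closed. Its activity $z(\omega)$ is at most $e^{-c\beta|\omega|}$ in modulus, where $|\omega|$ is the $\ell^1$ norm of its integer entries. The number of components of a given size through a site grows at most exponentially.

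For large $\beta$ and small $c'$, we therefore have the Kotecký–Preiss condition

$$
\sum_{\omega'\text{ touching }\omega}|z(\omega')|\,e^{(1+c'\beta)|\omega'|}\le|\omega|.
$$

By Ref. [20], the inner sum in Eq. (26) then equals

$$
\exp\sum_{\mathcal C}\mathsf w(\mathcal C)\,\chi(\omega_{\mathcal C})e^{i\langle\omega_{\mathcal C},\Phi\rangle},\qquad\sum_{\mathcal C\ni x}|\mathsf w(\mathcal C)|e^{c'\beta|\mathcal C|}\le1.
$$

Here $\mathcal C$ is a cluster with total charge $\omega_{\mathcal C}$ and total size $|\mathcal C|$. The weights $\mathsf w$ are real and independent of $\chi$ and $\Phi$. The exponent is real by the symmetry $\omega\to-\omega$.

Clusters with $|\mathcal C|\le c\rho_\Lambda^{1/\bar\alpha}$ lift to $\mathbb Z^d$. There $\omega_{\mathcal C}=\mathbf dn_{\mathcal C}$ for some $n_{\mathcal C}\in\Gamma^1$, supported within distance $c|\mathcal C|$ of the cluster and of size polynomial in $|\mathcal C|$.

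To construct it, encode integer arrays in a cube as polynomials, so that $\nabla_i^{\alpha_i/2}$ is multiplication by $(y_i-1)^{\alpha_i/2}$. Let $\mathfrak q_i$ and $\mathfrak r_i$ be the quotient and remainder under division by this monic polynomial. With $\iota_i$ the contraction of forms,

$$
\mathbf d\,\iota_i\mathfrak q_i+\iota_i\mathfrak q_i\,\mathbf d=1-\pi_i,\qquad\pi_i=dx_i\wedge\iota_i\mathfrak r_i.
$$

Apply this identity to $\omega_{\mathcal C}$ for $i=1,\dots,d$ in turn. The product $\pi_d\cdots\pi_1$ vanishes on two-forms because $d\ge3$. Division does not raise degrees and increases coefficients only polynomially, which gives the required $n_{\mathcal C}$.

Choose the $n_{\mathcal C}$ covariantly under translations and define

$$
V(\eta)=-\sum_{\mathcal C}\mathsf w(\mathcal C)\cos\langle n_{\mathcal C},\eta\rangle,
$$

with the sum over clusters in $\mathbb Z^d$ modulo the periods. This has the form (10), with $\theta=O(e^{-c\beta})$. Uniformly in $\chi$ and $\Phi$, the cluster exponent equals

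$$
-V(u_0+\mathbf d^*\Phi)+O\big(|\Lambda|\,e^{-c\rho_\Lambda^{1/\bar\alpha}}\big).
$$

The covariance of $\mathbf d^*\Phi$ at $k\ne0$ is $C=(1-c_0\epsilon)(1-P)$. This is Eq. (9) with $h=0$ and $Q=\mathbf d^*\sqrt{1-c_0\epsilon}$.

Since $V$ is even, Eq. (17) gives $|U_C(u)-U_C(0)|\le\theta\|u\|^2$. By Eq. (25), the average over $u_0$ changes $\log Z$ by only $O(1)$.

Put $a_k=(1-c_0\epsilon)a$. The complementary minor identity gives

$$
\epsilon\det(1+Ca)=\det(1+a_k)\;q^*(1+a_k)^{-1}q.
$$

The first factor is analytic and positive, so its finite-size correction is exponentially small. Equation (13) now yields

$$
f=\text{const}+\frac1{2|\Lambda|}\sum_{k\ne0}\log\big[q^*(1+a_k)^{-1}q\big]+O\Big(\rho_\Lambda^{-1/\psi-\kappa}+\frac{\log|\Lambda|}{|\Lambda|}\Big). \tag{27}
$$

The argument of the logarithm is a regular dispersion, with $A=(1+a)^{-1}$.

### C. Identification of the stiffness

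Let $\Lambda$ be a large cube, and let $u$ be a plane wave with $k\ne0$, $Pu=0$ and fixed $\ell^2$ norm. Inserting $e^{i\langle u,\mathsf v\rangle}$ into $Z$ shifts $\mathbf d^*\Phi$ by $u$. Thus

$$
\langle e^{i\langle u,\mathsf v\rangle}\rangle=\frac{\mathbb Ee^{-U_C(u_0+u)}}{\mathbb Ee^{-U_C(u_0)}}\,(1+o(1))=e^{-\langle u,H_Cu\rangle/2}+o(1).
$$

The last step uses Eq. (18), because $\|u_0+u\|_p\to0$ in probability. Equation (25) supplies uniform integrability.

The bound on shifted Gaussian lattice sums also gives $\langle e^{\langle u,\mathsf v\rangle}\rangle\le e^{\|u\|^2/2}$, so second moments converge too. The left side of Eq. (4) is therefore $(1-P)(1-H_C)(1-P)+o(1)$.

By Eq. (12), at small $k$ this approaches the inverse of the compression of $1+a$ to $q^\perp$. That inverse is $A-Aqq^*A/(q^*Aq)$, which proves Eq. (4).

## V. Casimir energy

### A. Excess free energy at fixed mass

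Let $E$ be regular, and let $p_\tau$ be the lattice kernel of $e^{-\tau E}$. As $L\to\infty$, the Riemann sums of $\log(E+h)$ over $k\ne0$ converge, since the singularity is at most logarithmic. By Poisson summation, their slab value minus their bulk value is

$$
-2\sum_{j\ge1}\int_0^\infty\frac{d\tau}\tau e^{-\tau h}p_\tau(jR).
$$

For $\tau\ge1$, substitute $k_i=\tau^{-1/\alpha_i}k_i'$. Momenta away from zero contribute terms exponentially small in $\tau$, together with all derivatives. The remaining integrand differs from $e^{-\bar\epsilon(k')}$ by $O(\tau^{-\kappa})$ in every Schwartz seminorm. Hence, for every $l$,

$$
|p_\tau(x)-\bar p_\tau(x)|\le c_l\,\tau^{-1/\psi-\kappa}(1+\rho(x)/\tau)^{-l}.
$$

For $\tau\le1$ and $x\ne0$, integration by parts bounds both kernels by $c_l\tau\rho(x)^{-l}$.

Replacing $p$ by $\bar p$ thus costs $c\sum_j\rho(jR)^{-1/\psi-\kappa}=O(\rho^{-1/\psi-\kappa})$. This sum converges because $\min_i\alpha_i/\psi>1$. For the same reason, $\Theta(\hat R,y)$ is bounded and uniformly continuous.

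Result 1 now follows for each system.

- In (a), $\log(1-e^{-E-h})-\log(E+h)$ is smooth uniformly in $h$. Its finite-size correction decays faster than any power.
- In (b), rescale the $t_i$ so that $W(\eta)=|\eta|^2/2+v_0(\eta)$ with $\|v_0''\|\le\theta<1$, and take $Q=q\otimes1$. By symmetry $1+a=A(h)\otimes1$. Adding the Gaussian determinant to Eq. (13) gives $\frac{N_f}2\int_\Lambda\log(q^*A(h)q+h)$. Replacing $A(h)$ by $A(0)$ stays within the above kernel error, because $h^\kappa e^{-\tau h}\le c\tau^{-\kappa}$.
- In (c), use Eq. (27).

### B. Bulk limit

For $1<1/\psi<2$ we need the expansion

$$
f_b(h)=f_b(0)+f_b'(0^+)h-c_\psi h^{1/\psi}+o(h^{1/\psi}). \tag{28}
$$

For the Bose gas and for harmonic fields it follows from

$$
\int\frac{d^dk}{(2\pi)^d}\Big[\log\frac{E+h}E-\frac hE\Big]=-\int_0^\infty\frac{d\tau}\tau\,(e^{-\tau h}-1+\tau h)\,p_\tau(0).
$$

In (b), $f'(h)=\frac12\int_\Lambda\langle|\hat\varphi(k)|^2\rangle$. Gaussian integration by parts and Eq. (12) give, in the bulk limit at $h>0$,

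$$
\langle|\hat\varphi(k)|^2\rangle=\frac{N_f}{\epsilon+h}-\frac{\operatorname{tr}Q^*H_CQ}{(\epsilon+h)^2}=\frac{N_f}{q^*Aq+h}+O\big((\epsilon+h)^{\kappa-1}\big).
$$

For $0<h_1<h$, compare $f_b'(h)-f_b'(h_1)$ with its value for the harmonic dispersion $q^*Aq$. Fix $M>1$. The modes with $\epsilon\le Mh$ contribute a discrepancy $O((Mh)^{1/\psi-1+\kappa})$.

The occupation of the other modes has a mass derivative equal to minus its covariance with $\mathcal N$. The Brascamp–Lieb inequality bounds the variance of the occupation of any set of modes by $c\sum(\epsilon+h)^{-2}$, summed over that set. In both models, the Cauchy–Schwarz inequality therefore bounds the contribution of $\epsilon>Mh$ by

$$
c\int_0^hdh'\,(Mh)^{\frac1{2\psi}-1}h'^{\frac1{2\psi}-1}\le c\,M^{\frac1{2\psi}-1}h^{\frac1\psi-1}.
$$

Let $h_1\to0$, then $h\to0$, and finally $M\to\infty$. The discrepancy is $o(h^{1/\psi-1})$, and integration gives Eq. (28).

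### C. Saddle point and scaling function

In the slab and in the bulk,

$$
f^K=\max_{h\ge0}\mathcal F(h),\qquad\mathcal F(h)=f(h)-\frac{(h+\mu)^2}{2g}. \tag{29}
$$

For (a) this is the saddle point used in Ref. [2]. To prove it for both systems, write

$$
-\mu\mathcal N+\frac{g\mathcal N^2}{2|\Lambda|}=h\mathcal N-\frac{|\Lambda|(h+\mu)^2}{2g}+\frac g{2|\Lambda|}\Big(\mathcal N-\frac{|\Lambda|(h+\mu)}g\Big)^2.
$$

Dropping the square gives the lower bound.

For the upper bound, maximize the finite-volume $\mathcal F$ over $h\ge h_0>0$. At the maximizer, the nonzero modes have mean occupation at most $|\Lambda|(h+\mu)/g$, with equality unless $h=h_0$. Its variance is $O(|\Lambda|)$. Place the deficit in the zero mode, which does not enter $H_0$; for (b), spread that mode over a unit ball. The Gibbs variational principle gives the upper bound up to $O(h_0)+o(1)$. We may let $h_0\to0$, because $f(h_0)-f(0)\le c|\Lambda|^{-1}\sum_{k\ne0}\log(1+h_0/\epsilon)$.

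*Case $1<1/\psi<2$.* With $h=y/\rho$, Eqs. (5) and (28) give

$$
\rho^{1/\psi}\Big[\mathcal F_R(h)-f_b(0)+\frac{\mu^2}{2g}\Big]=-\big[Xy+c_\psi y^{1/\psi}+N_f\Theta(\hat R,y)\big]+o(1).
$$

The error is uniform in $X$, in $\hat R$, and for bounded $y$. The left side is concave, $\Theta$ is bounded, and $c_\psi>0$. For $X$ bounded below, the maximizer therefore stays in a fixed interval. Subtracting the bulk maximum proves Eqs. (6) and (7).

To recover Ref. [2], take $N_f=2$ and walls perpendicular to a quartic axis. In the notation of that paper, $\bar p_1(0)=\lambda_1^{m-d}\lambda_2^{-m}$ and $y=(\Gamma(5/4)\lambda_2\sigma/\pi)^4$. For $X\ge0$, Eq. (7) becomes its $\chi^{d-m}\Delta^<$.

*Case $1/\psi>2$.* Concavity gives $\mathcal F_b(h)\le\mathcal F_b(h_b)-(h-h_b)^2/(2g)$. Also, $|\mathcal F_R-\mathcal F_b|\le c\rho^{-1/\psi}$ on $[0,1]$. The two maximizers thus differ by $O(\rho^{-1/(2\psi)})=o(1/\rho)$. Uniform continuity of $\Theta$ completes Result 2.

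### D. Walls of arbitrary orientation

First take $\bar\epsilon=\sum_i\bar t_ik_i^{\alpha_i}$ and $R=(0,\dots,0,D)$. Put $\nu=\sum_{i<d}1/\alpha_i$ and $s=1+\alpha_d\nu$.

Integration over the lateral momenta and $\tau$ produces $\Gamma(-\nu)|k_d|^{s-1}$, up to a constant factor and a polynomial that does not contribute at $x\ne0$. The inverse Fourier transform of $|k|^{s-1}$ is $-\Gamma(s)\sin[\pi(s-1)/2]/(\pi|x|^s)$. Hence

$$
\Theta(R,0)=\frac{\zeta(s)\Gamma(s)}{\Gamma(1+\nu)\,D^{s}}\,\frac{\sin(\pi\alpha_d\nu/2)}{\sin\pi\nu}\prod_{i<d}\frac{\Gamma(1+1/\alpha_i)}\pi\Big(\frac{\bar t_d}{\bar t_i}\Big)^{1/\alpha_i}. \tag{30}
$$

Integer $\nu$ is obtained by continuity. For a single special direction, this integral was evaluated in Ref. [4].

Now let $\alpha=(2,2,4)$. Evenness excludes the monomials $k_1k_3^2$ and $k_2k_3^2$, so $\bar\epsilon$ has the form stated in Result 3. A rotation in the $(k_1,k_2)$ plane makes it diagonal.

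If $e_3\ne0$, then $\rho=(De_3)^4$ for large $D$, and $\hat R\to(0,0,\pm1)$. Equation (30), with $\nu=1$ and $s=5$, gives

$$
\Theta\big((0,0,1),0\big)=-\frac{12\,\zeta(5)}\pi\,\frac{\bar t}{\bar t_0}.
$$

Together with Result 1, this proves Eq. (8) for the rotors. For Eq. (2), fixed $\mu>\mu_c$ means $X\to\infty$. Then $\Delta\to N_f\Theta(\hat R,0)$, which gives Eq. (8) again.

For $X\ge0$, the second minimum in Eq. (7) vanishes. Testing $y=0$ shows that $\Delta\le N_f\Theta((0,0,1),0)<0$ at $\hat R=(0,0,\pm1)$. Moreover, $\Delta$ is nondecreasing in $X$, and $X\propto D$. Thus $-\Delta/D^4$ strictly decreases with $D$, which completes Result 3.

If $R_3=0$, all terms of $\Theta$ are positive, and the low-temperature energy is attractive and of order $D^{-3/2}$, as in Ref. [2]. The two regimes are joined by the continuous function $\Theta(\hat R,0)$, with crossover variable $R_3^2/D=De_3^2$. At a small fixed tilt, the energy is therefore negative for $1\ll D\ll e_3^{-2}$ and positive for $D\gg e_3^{-2}$.

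## VI. Summary and outlook

We have extended the Casimir scaling function of the anisotropic imperfect Bose gas to every wall orientation and to every regular lattice dispersion. For classical fields, the function is unchanged by uniformly convex short-range anharmonicities, apart from a shift of $\mu_c$ and a renormalization of the bulk stiffnesses.

The rotor model shows that repulsion under periodic boundary conditions requires neither a mean-field interaction nor $N\to\infty$. At equal stiffness ratio, its amplitude is half that of the Bose gas, since it has one soft field instead of two.

For one quartic axis in dimension $d$, the trigonometric factor in Eq. (30) is $2\cos[\pi(d-1)/2]$. The sign alternation of Ref. [3], including the vanishing of the leading amplitude in even dimensions, thus holds for the low-temperature rotors as well.

Three limitations remain. First, the transition described by Result 2 is driven by the mean-field term, so we have not determined the critical amplitude of a purely short-range $O(N)$ Lifshitz point. Second, our short-range models are classical, and their flat dispersion is protected by a symmetry rather than tuned. A quantum gas with on-site repulsion and competing hoppings would need a separate analysis. Third, we have treated only periodic boundary conditions.
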